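\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand \n{\nabla}
\newcommand \hn{\hat\nabla}
\newcommand \ve{\varepsilon}
\newcommand \id{\mathrm{id}}
\newcommand \br{\mathbb{R}}
\newcommand \Span{\mathrm{Span}}
\newcommand \cR{\mathcal{R}}
\newcommand \cJ{\mathcal{J}}
\newcommand \cI{\mathcal{I}}
\newcommand \cV{\mathcal{V}}
\newcommand \cE{\mathcal{E}}
\newcommand \cQ{\mathcal{Q}}
\newcommand \cB{\mathcal{B}}
\newcommand \g{\mathfrak{g}}
\newcommand \cyc{\mathfrak{S}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A converse of O'Neill's formula and the Weyl--Schouten Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
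The rank of an algebraic curvature tensor is the greatest rank of its Jacobi operators. We prove that a Riemannian manifold whose Weyl tensor is the Weyl part of a nondegenerate curvature tensor of rank $\nu$ is locally conformally equivalent to the quotient of a M\"obius quadric by a $\nu$-dimensional Lie group. No constancy of eigenvalues is assumed. It follows that a manifold whose Jacobi operators have a nondegenerate eigenvalue of large multiplicity is locally a quotient of a pseudo-Riemannian space form. In the semidefinite case we classify the closed simply connected examples, and we obtain a structure theorem with no nondegeneracy assumption.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $\cR$ be an algebraic curvature tensor on a Euclidean space $(V,g)$ of dimension $n$. We write $\cR(X,Y,Z,Z')=\<\cR(X,Y)Z,Z'\>$ and define the \emph{Jacobi operator} by $\cR_XY=\cR(X,Y)X$. The sign is such that $\<\cR_XY,Y\>$ is the sectional curvature when $X,Y$ are orthonormal. For a symmetric operator (or form) $\rho$, put
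\[
(\rho\wedge g)(X,Y)Z=\<X,Z\>\rho Y+\<\rho X,Z\>Y-\<Y,Z\>\rho X-\<\rho Y,Z\>X .
\]
Two curvature tensors have the same Weyl part when they differ by some $\rho\wedge g$. The tensor of constant curvature $c$ is $\frac c2\, g\wedge g$.

\begin{definition}\label{d:rank}
The \emph{rank} $\nu$ of $\cR$ is the greatest rank of the operators $\cR_X$. A vector $X\ne0$ is \emph{regular} if $\cR_X$ has rank $\nu$. We then put $\cJ X=\mathrm{Im}\,\cR_X$ and $\cI X=\br X\oplus\cJ X$.
\end{definition}

\begin{definition}\label{d:nd}
The tensor $\cR$ is \emph{nondegenerate} if there are regular vectors $X_1,\dots,X_4$ such that the subspaces $\cI X_i$ are linearly independent and $X_i\perp\cI X_j$ for $i\ne j$.
\end{definition}

A curvature tensor is \emph{Osserman} if the spectrum of $\cR_X$ is the same for all unit $X$. Outside dimensions $4$ and $16$, a manifold with Osserman curvature tensor is flat or locally rank-one symmetric \cite{Chi,N1,N2,N3}. Following the work of Bla\v zi\'c and Gilkey \cite{BG}, Nikolayevsky \cite{N4} proved the conformal version: for $n\ne3,4,16$, a manifold with Osserman Weyl tensor is locally conformal to one of these spaces. For dimension $16$ see \cite{N5}. The proofs go through \emph{Clifford structures}. Up to a tensor of constant curvature, the given tensor is shown to be built from $\nu$ anticommuting almost Hermitian structures, with $\nu$ small compared to $n$, and the differential Bianchi identity is then solved for tensors of that form.

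The form in question is that of O'Neill's formula \cite{ON} for the base of a Riemannian submersion, and the complex and quaternionic space forms are indeed bases of submersions from space forms. We show that the submersion can be recovered from the smallness of the rank alone. The spectrum may vary with the direction and with the point, and no Clifford relations are needed.

The \emph{M\"obius quadric} $\cQ$ of signature $(p,q)$ is the projectivized null cone of $\br^{p+1,q+1}$. Let $G$ be a connected Lie subgroup of $\mathrm O(p+1,q+1)$. Consider an open subset of $\cQ$ on which the orbits have dimension $\dim G$ and their normal spaces are positive definite. The local orbit spaces carry Riemannian conformal structures, and we denote any of them by $\cQ/G$. Quotients of pseudo-Riemannian space forms by groups of isometries are understood in the same way.

\begin{theorem}\label{t:conf}
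Let the curvature tensor of a Riemannian manifold $M^n$ be $R=\rho\wedge g+\cR$, where $\rho$ is a smooth symmetric tensor field and $\cR$ is nondegenerate of rank $\nu$ at every point. Then $M^n$ is locally conformally equivalent to a quotient $\cQ/G$ with $\dim\cQ=n+\nu$ and $\dim G=\nu$.

Conversely, every metric in the conformal class of $\cQ/G$ has $R=\rho\wedge g+\cR$ with $\cR$ of rank at most $\nu=\dim G$. If $\nu\ge1$ and all nonzero matrices in the Lie algebra of $G$ have rank at least $9\nu+11$, then $\cR$ is nondegenerate of rank $\nu$.
\end{theorem}

The assumption concerns only the Weyl tensor. The case $\nu=0$ is the Weyl--Schouten Theorem. A Clifford structure is nondegenerate when $n\ge7(\nu+1)$, which by the Radon--Hurwitz bound always holds for $n>64$. The class is much larger than the conformally Osserman one: it contains Berger spheres, Heisenberg groups and the regular parts of weighted projective spaces of large dimension. Every nontrivial compact connected Lie group occurs as $G$. All these conformal structures are real analytic and, for a given $n$, depend on finitely many parameters.

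The Riemannian counterpart can be stated in terms of multiplicities. Let $\nu$ be the least number such that, for every $X\ne0$, the restriction of $R_X$ to $X^\perp$ has an eigenvalue of multiplicity at least $n-1-\nu$, and suppose that $n\ge4(\nu+1)$. Call $X$ regular if this multiplicity equals $n-1-\nu$, and let $\cJ X$ be the sum of the other eigenspaces in $X^\perp$. If the condition of Definition~\ref{d:nd} holds for the subspaces $\cI X=\br X\oplus\cJ X$, we say that $R$ has a \emph{nondegenerate eigenvalue of multiplicity $n-1-\nu$}.

\begin{theorem}\label{t:riem}
Suppose that at every point the curvature tensor of a connected Riemannian manifold $M^n$ has a nondegenerate eigenvalue of multiplicity $n-1-\nu$. Then this eigenvalue equals a constant $c$ on the unit tangent bundle, and $M^n$ is locally isometric to the quotient of a pseudo-Riemannian space form of curvature $c$ and dimension $n+\nu$ by a $\nu$-dimensional Lie group of isometries.
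\end{theorem}

For $\nu=0$ this is Schur's Theorem. The next result is global and extends Kuiper's theorem \cite{K} on conformally flat manifolds.

\begin{theorem}\label{t:closed}
In Theorem~\ref{t:conf}, let $M^n$ be closed and simply connected, and let $\cR$ have nonnegative sectional curvature. Then $M^n$ is conformally diffeomorphic to $(M_0,g_\kappa)$. Here $M_0$ is $S^n$, $\mathbb CP^{n/2}$ or $\mathbb HP^{n/4}$ with its standard metric $g_0$, $\kappa$ is a Killing field of $g_0$, and $g_\kappa^{-1}=g_0^{-1}+\kappa\otimes\kappa$.
\end{theorem}

Nondegeneracy cannot simply be omitted from Theorems~\ref{t:conf} and \ref{t:riem}. The product of an arbitrary surface and a Euclidean space has rank at most one, and such metrics depend on a free function. In the semidefinite case we show that a part of bounded size is all that can go wrong. Recall that the \emph{nullity} of $\cR$ is the space of vectors $X$ with $\cR(X,\cdot)=0$.

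\begin{theorem}\label{t:deg}
For every $\nu$ there is a number $d(\nu)$ with the following property. Let $R=\rho\wedge g+\cR$ on $M^n$, where $\rho$ is smooth and $\cR$ has rank at most $\nu$ and nonnegative (or nonpositive) sectional curvature. Then every point of an open, dense subset of $M^n$ has a neighbourhood which is the base of a principal bundle $P$ such that
\begin{enumerate}[\rm (i)]
\item the structure group has dimension at most $\nu$ and preserves a metric $g^P$ for which the projection is a pseudo-Riemannian submersion; $g^P$ is Riemannian in the nonnegative case;
\item $R^P=\rho^P\wedge g^P+\cR^P$, where the nullity of $\cR^P$ has codimension at most $d(\nu)$.
\end{enumerate}
If $\rho=\frac c2g$ with $c$ constant, then $\rho^P=\frac c2g^P$.
\end{theorem}

By O'Neill's formula, (i) and (ii) in turn bound the rank of $R$, modulo a tensor $\rho\wedge g$, by $\nu+d(\nu)$. Two cases are not covered by our results: degenerate tensors whose sectional curvature changes sign, and tensors whose rank is large compared to $n$. In particular, we say nothing about the Osserman problem in dimension $16$.

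Theorems~\ref{t:conf} and \ref{t:riem} are analogues for submersions of the theorems of Thomas \cite{T} and Allendoerfer \cite{A}, by which the Gauss equation alone yields an isometric immersion when the type number is at least four. Definition~\ref{d:nd} is modelled on the type number. That every curvature tensor is a sum of O'Neill terms, when their number is not restricted, can be found in \cite{G}. Jacobi operators with an eigenvalue of multiplicity $n-2$ were studied on K\"ahler manifolds by Schmidt, Shankar and Spatzier \cite{SSS}. Nonnegative tensors of rank one are described in \cite[Lemma~8.5]{Z}. In \cite{GG,GJ,MP} a foliated space form or conformally flat space is given from the start, whereas here it has to be constructed. From \cite{N4} we take the idea of dividing polynomial maps by the vectors spanning $\cI X$, and the first substitution in the Bianchi identity. The connection in Section~\ref{s:proof} is an enlargement of the tractor connection \cite{BEG}.

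All objects are of class $C^\infty$. Section~\ref{s:alg} contains the algebra. In Section~\ref{s:proof} we solve the Bianchi identity and prove Theorems~\ref{t:conf} and \ref{t:riem}. Theorems~\ref{t:closed} and \ref{t:deg} are proved in Section~\ref{s:rest}.

\section{Algebraic curvature tensors with an O'Neill structure}
\label{s:alg}

\subsection{O'Neill structure}

Let $\cV$ be a $\nu$-dimensional space with a nondegenerate inner product and an orthonormal basis $v_a$, $\<v_a,v_a\>=\ve_a=\pm1$. Let $A=\sum_aA_av_a$ be a $\cV$-valued $2$-form on $V$. We identify forms with operators by $A_a(X,Y)=\<A_aX,Y\>$, and linear forms with vectors.

\begin{definition}
The tensor with the \emph{O'Neill structure} $A$ is
\[
R_A(X,Y,Z,Z')=2\<A(X,Y),A(Z,Z')\>+\<A(X,Z),A(Y,Z')\>-\<A(X,Z'),A(Y,Z)\>.
\]
\end{definition}

We have $R_A(X,Y,X,Z)=3\<A(X,Y),A(X,Z)\>$, that is, $(R_A)_X=3\sum_a\ve_aA_aX\otimes A_aX$. Put $\cJ X=\Span_a(A_aX)$ and $\cI X=\br X+\cJ X$. This agrees with Definition~\ref{d:rank} when the vectors $A_aX$ are independent. Note that $Y\perp\cI X$ means $\<X,Y\>=0$ and $A(X,Y)=0$, a symmetric relation.

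For the sake of Theorem~\ref{t:deg} we work relative to a subspace $L\subset V$. Let $U=L^\perp$, and let $\pi$ be the orthogonal projection to $L$. For the other three theorems, $L=V$ and $U=0$.

A quadruple $X_1,\dots,X_4$ is \emph{admissible} if $X_2,X_3,X_4\in L$, $X_i\perp\cI X_j$ for $i\ne j$, and the $4(\nu+1)$ vectors $\pi X_i,\pi A_aX_i$ are linearly independent. Pairs and triples are admissible if they are initial segments of admissible quadruples. We say that $A$ is \emph{nondegenerate on $L$} if there is an admissible quadruple with $X_1\in L$.

\begin{remark}\label{r:open}
The orthogonality conditions on each vector of an admissible quadruple are linear and have maximal rank on $L$. So we can perturb the vectors one after another, in any order. It follows that for admissible pairs $(X,Y)$, the vectors $X$ fill an open subset of $V$ and the vectors $Y$ an open subset of $L$. For fixed $X$, the vectors $Y$ fill an open subset of $L\cap(\cI X)^\perp$. For fixed $Y$, the vectors $X$ fill an open subset of $(\cI Y)^\perp$. Polynomial identities extend from these open subsets to the whole subspaces, and we use this without further comment.
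\end{remark}

\begin{lemma}\label{l:big}
If $\nu\ge1$ and every nontrivial linear combination of the $A_a$ has rank at least $7(\nu+1)$ on $L$, then $A$ is nondegenerate on $L$.
\end{lemma}

\begin{proof}
We may take $L=V$. Suppose $X_1,\dots,X_j$, $0\le j\le3$, have been chosen, and let $V'=\bigoplus_i\cI X_i$. A nontrivial combination $B$ of $\id$ and the $A_a$ has rank at least $7(\nu+1)$. So the vectors $Y\in V'^\perp$ with $BY\in V'$ form a subspace of codimension at least $7(\nu+1)-2\dim V'\ge\nu+1$ in $V'^\perp$. These subspaces are parametrized by $\br P^\nu$ and therefore do not cover $V'^\perp$. Take $X_{j+1}$ outside them.
\end{proof}

\subsection{Technical lemmas}

\begin{lemma}\label{l:div}
Let $B_1,\dots,B_k:V\to V'$ be linear maps such that the $2k$ vectors $B_aX_1,B_aX_2$ are independent for some $X_1,X_2$. Let $F:V\to V'$ be a homogeneous polynomial map of degree $d$ with $F(X)\in\Span_a(B_aX)$ on a nonempty open set. Then $F(X)=\sum_ac_a(X)B_aX$ for unique homogeneous polynomials $c_a$ of degree $d-1$.
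\end{lemma}

\begin{proof}
The equation holds with unique rational functions $c_a$. By Cramer's rule, an irreducible factor of a denominator divides all the maximal minors of the matrix $(B_1X,\dots,B_kX)$. Such a factor is homogeneous, so it vanishes at a nonzero complex combination $X$ of $X_1$ and $X_2$. But the vectors $B_aX$ are independent for every such $X$.
\end{proof}

The coefficients of the $c_a$ are the unique solution of a linear system of constant rank. So they depend smoothly on any parameters on which $F$ and the $B_a$ depend smoothly.

\begin{lemma}\label{l:forms}
Let $A$ be nondegenerate on $L$.
\begin{enumerate}[\rm 1.]
\item A $2$-form $\psi$ which vanishes on admissible pairs is uniquely of the form $\sum_ac_aA_a+\psi^0$ with $\psi^0(L,\cdot)=0$.
\item If $\alpha_a$ are $1$-forms and $\sum_a\alpha_a\wedge A_a$ vanishes on $V$ (respectively on $L$), then all the $\alpha_a$ vanish on $V$ (respectively on $L$).
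\item If $\psi_a$ are $2$-forms and $\sum_a\psi_a\wedge A_a=0$, then $\psi_a=\sum_bc_{ab}A_b$ with $c_{ab}=-c_{ba}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $\psi Y\in\cI Y$ for $Y$ in an open subset of $L$. By Lemma~\ref{l:div}, $\psi Y=c_0Y+\sum_ac_aA_aY$ on $L$. Skew-symmetry gives $c_0=0$.

2. Evaluate on $(X,Y,Z)$, with $(X,Y)$ admissible and $Z\in L$ arbitrary. We get $\sum_a(\alpha_a(X)\pi A_aY-\alpha_a(Y)\pi A_aX)=0$, so $\alpha_a(X)=0$.

3. Evaluating on an admissible triple and an arbitrary $Z\in L$, we find in the same way that the $\psi_a$ vanish on admissible pairs. So $\psi_a=\sum_bc_{ab}A_b+\psi_a^0$. Next evaluate on $Y,Y',Z,Z'\in L$, with $(Y,Y')$ admissible and $A(Y',Z)=0$. This gives $\sum_{a,b}(c_{ab}+c_{ba})A_a(Y,Z)A_b(Y',Z')=0$. As $A(Y,Z)$ and $A(Y',Z')$ are arbitrary, $c_{ab}=-c_{ba}$. Then $\sum_a\psi_a^0\wedge A_a=0$. Substituting two vectors from $L$ we obtain $\psi_a^0=0$.
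\end{proof}

\begin{lemma}\label{l:square}
Let $H(X)$ be a symmetric operator on $V$ which depends quadratically on $X\in V$. Let $k$ be its greatest rank, attained at $X_0$, and let $p$ be the orthogonal projection to $K=\ker H(X_0)$.
\begin{enumerate}[\rm 1.]
\item There are linear maps $\Lambda_a:V\to K$ with $pH(X)p=\sum_{a=1}^k\ve_a\Lambda_aX\otimes\Lambda_aX$, where $\ve_a=\pm1$ are the signs of the nonzero eigenvalues of $H(X_0)$.
\item If $H(X_0),H(X_1),H(X_2)$ have rank $k$ and independent images for some $X_1,X_2$, then $H(X)=\sum_{a=1}^k\ve_aB_aX\otimes B_aX$ for some linear operators $B_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Write $H(X_0+tX)=H_0+2tH_1+t^2H(X)$, with $H_1$ linear in $X$. For small $t$ the $K^\perp$-block of this operator is invertible, and its Schur complement vanishes because the rank is at most $k$. The terms of order $t^2$ give $pH(X)p=4pH_1H_0^{-1}H_1p$, the inverse being taken on $K^\perp$. Choose a basis $e_a$ of $K^\perp$ with $\<H_0e_a,e_b\>=\ve_a\delta_{ab}$ and put $\Lambda_aX=2pH_1e_a$.

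2. For $X=X_1,X_2$, and hence for generic $X$, the projection $p$ is injective on the $k$-dimensional image of $H(X)$. Then $pH(X)p$ has rank $k$, and the $\Lambda_aX$ form a basis of the image of $pH(X)$. The vectors $\Lambda_aX_1,\Lambda_aX_2$ are independent. By Lemma~\ref{l:div} there are linear maps $\ell_a:V\to K^\perp$ such that $pH(X)e=\sum_a\ve_a\<\ell_aX,e\>\Lambda_aX$ for $e\in K^\perp$.

Put $B_a=\Lambda_a+\ell_a$ and $H'(X)=\sum_a\ve_aB_aX\otimes B_aX$. Then $pH'(X)=pH(X)$. For generic $X$ this operator has rank $k$, so $H(X)$ and $H'(X)$ have the same kernel. They also agree on $K$, and $K$ spans $V$ together with that kernel. So $H'=H$.
\end{proof}

\begin{lemma}\label{l:structure}
{\ }
\begin{enumerate}[\rm 1.]
\item A nondegenerate tensor $\cR$ of rank $\nu$ equals $R_A$, with $\dim\cV=\nu$ and $A$ nondegenerate on $V$. The form $A$ is unique up to an isometry of $\cV$. For a smooth field of such tensors, $\cV$ is a smooth vector bundle and $A$ is smooth.
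\item If $R$ has a nondegenerate eigenvalue of multiplicity $n-1-\nu$, then this eigenvalue is $c\|X\|^2$ for some $c\in\br$, and $R-\frac c2g\wedge g$ is nondegenerate of rank $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply Lemma~\ref{l:square} to $H(X)=\cR_X$. For generic $X$ the vectors $B_aX$ are independent, so $\cR_XX=0$ implies that the $B_a$ are skew-symmetric. Put $A_a=B_a/\sqrt3$. Then $\cR$ and $R_A$ have the same Jacobi operators and hence coincide. If also $\cR=R_{A'}$ with $\nu$ forms $A'_a$, then by Lemma~\ref{l:div} these are constant combinations of the $A_a$. Comparing the Jacobi operators, we see that the transition matrix is an isometry. Every step of the construction is locally smooth in $\cR$.

2. The characteristic polynomial of $R_X$ on $X^\perp$ is monic in $t$, with coefficients in $\br[X]$. By Gauss's lemma, so are the factors of its square-free decomposition. As $n-1-\nu>\frac12(n-1)$, the factor of this multiplicity is linear. It equals $t-q(X)$, where $q$ is a quadratic form by homogeneity.

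Suppose $q\ne0$ and put $H(X)=R_X-q(X)\id$. If $X$ is regular and $q(X)\ne0$, the image of $H(X)$ is $\cI X$. By Lemma~\ref{l:square}, $H(X)=\sum_{a=0}^\nu\ve_aB_aX\otimes B_aX$. By Lemma~\ref{l:div}, $X=\sum_ac_aB_aX$ with constant $c_a$. Now $H(X)X=-q(X)X$ gives $\<B_aX,X\>=-\ve_ac_aq(X)$, so $\|X\|^2=-q(X)\sum_a\ve_ac_a^2$. Thus $q(X)=c\|X\|^2$ in all cases. For regular $X$, the Jacobi operator of $R-\frac c2g\wedge g$ has the image $\cJ X$.
\end{proof}

\subsection{Semidefinite tensors}

\begin{lemma}\label{l:reg}
For every $\nu$ there is a number $d'(\nu)$ such that every tensor $\cR$ of rank at most $\nu$ with nonnegative sectional curvature can be written as $R_A+R_0$, where $\cV$ is Euclidean of dimension $\mu\le\nu$ and the nullity of $R_0$ contains a subspace $L$ of codimension at most $d'(\nu)$. Moreover, either $\mu=0$, or $A$ is nondegenerate on $L$.
\end{lemma}

\begin{proof}
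Call $(L_1,A)$ a \emph{presentation} if $\cR=R_A$ on the subspace $L_1$, with $\mu\le\nu$ forms $A_a$ on $L_1$ and all $\ve_a=1$. Assertion~1 of Lemma~\ref{l:square} gives a presentation with $L_1=K$, of codimension at most $\nu$. Indeed, $\sum_a\<\Lambda_aX,X\>^2=\cR(X,X,X,X)=0$ for $X\in K$, so the $\Lambda_a$ are skew-symmetric on $K$.

Let a presentation have codimension $k$. Below we construct subspaces $L\subset L_2\subset L_1$ of codimension at most $f$ in $V$, where $f$ depends only on $k$ and $\nu$. Suppose first that some nontrivial combination of the $A_a$ has rank less than $7(\mu+1)+2f$. Make it a multiple of $A_\mu$ by a rotation of $\cV$, and replace $L_1$ by its kernel. This gives a presentation with $\mu-1$ forms, whose codimension is bounded in terms of $k$ and $\nu$. After at most $\nu$ such steps no such combination remains. Then, unless $\mu=0$, Lemma~\ref{l:big} shows that $A$ is nondegenerate on each of $L_1,L_2,L$, so Lemma~\ref{l:div} applies on these spaces. In what follows $e,e'\in L_1^\perp$.

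If $X,Y\in L_1$ and $A(X,Y)=0$, then $\<\cR_XY,Y\>=0$, and so $\cR_XY=0$ because $\cR_X\ge0$. Hence the projection of $\cR_Xe$ to $L_1$ lies in $\Span_a(A_aX)$. By Lemma~\ref{l:div}, we can define $A(X,e)$ so that $\cR(X,Y,X,e)=3\<A(X,Y),A(X,e)\>$ for all $X,Y\in L_1$. Whatever values are given to $A(e,e')$, the tensor $R_0=\cR-R_A$ then satisfies $R_0(X,Y,X,\cdot)=0$ for $X,Y\in L_1$. By the first Bianchi identity, $R_0$ vanishes when three of its arguments lie in $L_1$.

Let $L_2$ consist of the $X\in L_1$ with $\cR_eX=0$ and $A(X,e)=0$ for all $e$. Its codimension in $L_1$ is at most $\frac12\nu k(k+3)$. For $X,Y\in L_2$ put $\omega(X,Y)=\cR(X,Y,e,e')$. Polarizing $\cR_eX=0$ and using the first Bianchi identity we get
\begin{equation}\label{eq:half}
\cR(e,X,e',Y)=\tfrac12\cR(X,Y,e,e').
\end{equation}
The same relation holds for $R_A$. Suppose $A(X,Y)=0$. The nonnegative polynomial $\cR(X+se,Y+te',X+se,Y+te')$ vanishes at $s=t=0$, and its quadratic part is $3st\,\omega(X,Y)$. So $\omega(X,Y)=0$. By Lemma~\ref{l:div}, $\omega$ is a combination of the $A_a$ on $L_2$, and we define $A(e,e')$ by $\omega=2\<A,A(e,e')\>$. By \eqref{eq:half} and the previous paragraph, $R_0$ now vanishes when two of its arguments lie in $L_2$.

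For $X\in L_2$, the form $R_0(X,\cdot,\cdot,\cdot)$ is therefore determined by its restriction to $L_2^\perp$. So it vanishes for all $X$ in a subspace $L\subset L_2$ of codimension at most $(\dim L_2^\perp)^3$.
\end{proof}

\section{Manifolds with an O'Neill structure. Proof of Theorems~\ref{t:conf} and \ref{t:riem}}
\label{s:proof}

Here is the plan. By Lemma~\ref{l:structure}, $\cR=R_A$ for a $2$-form $A$ with values in a bundle $\cV$, which will become the vertical bundle of the submersion. Lemma~\ref{l:bianchi} shows that the second Bianchi identity forces $\n A$ and $\n\rho$ to be what they would be on the base of a submersion from a conformally flat space. These data define a metric connection on the sum of $\cV$ and the tractor bundle. By Lemma~\ref{l:curv}, its curvature spans a parallel bundle of rank $\nu$. Its holonomy group is $G$, and its holonomy bundle develops into $\cQ$.

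Lemmas~\ref{l:bianchi} and \ref{l:curv} are proved under the following assumption.

\smallskip
\noindent\textbf{(H)} \emph{$R=\rho\wedge g+R_A+R_0$, where $A$ is a $2$-form with values in a pseudo-Euclidean bundle $\cV$, the nullity of $R_0$ contains a subbundle $L\subset TM$, and $A$ is nondegenerate on $L$ at every point.}
\smallskip

Put $C(X,Y;Z)=(\n_X\rho)(Y,Z)-(\n_Y\rho)(X,Z)$. The symbol $\cyc$ denotes a cyclic sum.

\begin{lemma}\label{l:bianchi}
Under {\rm(H)}, there are a unique metric connection $D$ on $\cV$, a unique $1$-form $T$ with values in the self-adjoint operators on $\cV$, and a unique $\cV$-valued $1$-form $m$ such that the tensors $S$ and $C_0$ defined by
\begin{align}
(\n_ZA)(X,Y)&=T_ZA(X,Y)-T_XA(Y,Z)-T_YA(Z,X)\label{eq:nA}\\
&\quad-\<Z,X\>m(Y)+\<Z,Y\>m(X)+S(Z;X,Y),\notag\\
C(X,Y;Z)&=\<m(X),A(Y,Z)\>-\<m(Y),A(X,Z)\>-2\<m(Z),A(X,Y)\>+C_0(X,Y;Z)\label{eq:C}
\end{align}
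vanish whenever one of their arguments lies in $L$. Moreover, $\cyc\,S(Z;X,Y)=0$.
\end{lemma}

\begin{proof}
For any metric connection on $\cV$, write $A'(Z;X,Y)=(\n_ZA)(X,Y)$. The Bianchi identity $\cyc_{Z,X,Y}(\n_ZR)(X,Y,Z',Z'')=0$ with $Z'=X$, $Z''=Y$ reads
\begin{equation}\label{eq:B}
\cB_1(C)+3\cB_2(A')+\cB_3=0,
\end{equation}
where $\cB_3$ is the contribution of $\n R_0$ and
\begin{align*}
\cB_1(C)&=\|X\|^2C(Z,Y;Y)+\|Y\|^2C(Z,X;X)-\<X,Y\>\bigl(C(Z,X;Y)+C(Z,Y;X)\bigr)\\
&\quad-\<Z,X\>C(X,Y;Y)+\<Z,Y\>C(X,Y;X),\\
\cB_2(A')&=\<A(X,Y),\,2A'(Z;X,Y)+A'(X;Y,Z)+A'(Y;Z,X)\>\\
&\quad+\<A'(X;X,Y),A(Y,Z)\>+\<A'(Y;Y,X),A(X,Z)\>.
\end{align*}
The tensor $\n_ZR_0$ vanishes when two of its arguments lie in $L$. So for $Y\in L$ we have $\cB_3=-R_0(Z,X,X,\n_YY)=\<E(X,Y),Z\>$, where $E(X,Y)\in U$ depends on $X$ only through its $U$-component and vanishes for $X\in L$.

Take a local orthonormal frame $v_a$ of $\cV$. Define quadratic maps by $\<Q(X),Z\>=C(Z,X;X)$ and $N_a(X)=(\n_XA_a)X$. Their values are orthogonal to $X$. For an admissible pair $(X,Y)$, equation \eqref{eq:B} becomes
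\begin{multline}\label{eq:star}
\|X\|^2Q(Y)+\|Y\|^2Q(X)-\<Q(Y),X\>X-\<Q(X),Y\>Y\\
+3\sum\nolimits_a\ve_a\bigl(\<N_a(X),Y\>A_aY+\<N_a(Y),X\>A_aX\bigr)+E(X,Y)=0.
\end{multline}

We will twice use the following observation.

\smallskip
\noindent$(*)$ \emph{Let a linear form $c$ and a quadratic map $h:V\to U$ vanish on $L$. If $c(X)\|X\|^2+\<h(X),X\>=0$ for all $X$, then $c=0$.}
\smallskip

\noindent Indeed, for $X=e+tY$ with $e\in U$, $Y\in L$, the coefficient of $t^2$ is $c(e)\|Y\|^2$.

\smallskip
\underline{Step 1: the map $Q$.}
For an admissible quadruple of unit vectors $Y_i\in L$, equation \eqref{eq:star} gives $Q(Y_i)+Q(Y_j)\in\cI Y_i+\cI Y_j$. Hence $Q(Y_1)\in\cI Y_1+\cI Y_i+\cI Y_j$ for any two distinct $i,j\in\{2,3,4\}$. These three spaces intersect in $\cI Y_1$. By Lemma~\ref{l:div}, there are linear forms $m_a$ on $L$ such that $Q(Y)=3\sum_a\ve_am_a(Y)A_aY$ for $Y\in L$.

For an admissible triple $(X,Y,Y')$, equation \eqref{eq:star} now shows that $Q(X)$ lies both in $\cI X+\cI Y+U$ and in $\cI X+\cI Y'+U$, hence in $\cI X+U$. Apply Lemma~\ref{l:div} to the maps $\pi,\pi A_a$. We get extensions of the $m_a$ to $V$ such that
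\begin{equation}\label{eq:Q}
Q(X)=c(X)X+3\sum\nolimits_a\ve_am_a(X)A_aX+Q_0(X),\qquad Q_0(X)\in U,
\end{equation}
where $c$ and $Q_0$ vanish on $L$. By $(*)$, $c=0$.

\smallskip
\underline{Step 2: the maps $N_a$.}
Substitute \eqref{eq:Q} into \eqref{eq:star}. The third and the fourth terms vanish. As the vectors $A_aX,A_aY$ are independent modulo $U$, we obtain for admissible pairs
\begin{gather}
\<N_a(X)+\|X\|^2m_a,Y\>=0,\qquad \<N_a(Y)+\|Y\|^2m_a,X\>=0,\label{eq:two}\\
\|Y\|^2Q_0(X)+E(X,Y)=0.\label{eq:three}
\end{gather}
By \eqref{eq:two}, the vector $N_a(X)+\|X\|^2m_a$ lies in $\cI X+U$ for generic $X\in V$, and in $\cI X$ for generic $X\in L$. So Lemma~\ref{l:div} gives
\begin{equation}\label{eq:N}
N_a(X)=-\|X\|^2m_a+c_a(X)X+\sum\nolimits_bb_{ab}(X)A_bX+h_a(X),
\end{equation}
where $h_a$ takes values in $U$ and vanishes on $L$. As $N_a(X)\perp X$, we have $c_a=m_a$ on $L$, and then everywhere by $(*)$.

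Equation \eqref{eq:three} holds for all $X\perp\cI Y$. For every $e\in U$ there is such an $X=e+X'$ with $X'\in L$, and we can add to $X'$ any $X''\in L\cap(\cI Y)^\perp$. This does not change $E$, so the polarization of $Q_0$ vanishes on $(e,X'')$. The spaces $L\cap(\cI Y)^\perp$ for two generic vectors $Y$ span $L$. Therefore $Q_0(X)$ depends only on the $U$-component of $X$, and \eqref{eq:three} holds for all $X\in V$, $Y\in L$.

Put $m=\sum_am_av_a$ and $b_Xv_b=\sum_ab_{ab}(X)v_a$. Let $2T_X$ be the self-adjoint part of $b_X$, and let $D$ be the metric connection whose matrix is the negative of the skew-adjoint part. Define $S$ and $C_0$ by \eqref{eq:nA} and \eqref{eq:C}. By \eqref{eq:N} and \eqref{eq:Q},
\begin{equation}\label{eq:res}
S(X;X,Y)=\sum\nolimits_a\<h_a(X),Y\>v_a,\qquad C_0(Z,X;X)=\<Q_0(X),Z\>.
\end{equation}
The uniqueness of $D,T,m$ follows from the uniqueness of the decompositions \eqref{eq:Q} and \eqref{eq:N}. The tensor $C_0$ is skew-symmetric in its first two arguments and has zero cyclic sum, so it is determined by $Q_0$. Hence it vanishes when one of its arguments lies in $L$.

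\smallskip
\underline{Step 3: the tensor $S$.}
The terms of \eqref{eq:nA} and \eqref{eq:C} which contain $T$ and $m$ contribute zero to \eqref{eq:B}. Indeed, the $T$-terms give $-2\<A(X,Y),T_XA(Y,Z)+T_YA(Z,X)\>$ in the first line of $\cB_2$ and, as $T$ is self-adjoint, the opposite in the second line. The $m$-terms give
\begin{multline*}
\<\|X\|^2m(Y)-\<X,Y\>m(X),A(Y,Z)\>+\<\|Y\|^2m(X)-\<X,Y\>m(Y),A(X,Z)\>\\
+\<\<Z,X\>m(Y)-\<Z,Y\>m(X),A(X,Y)\>
\end{multline*}
both in $\frac13\cB_1$ and in $-\cB_2$. These terms then contribute zero to the whole Bianchi tensor. This is because that tensor lies in the irreducible $\mathrm{GL}(V)$-module of shape $(2,2,1)$, and \eqref{eq:B} is its pairing with the highest weight vectors. So we may replace $A'$ and $C$ by $S$ and $C_0$ in the Bianchi identity.

Let $Y\in L$. By \eqref{eq:res}, $\sigma_Y(Z,X)=S(Z;X,Y)$ is skew-symmetric, and $S(Y;Y,\cdot)=0$. By \eqref{eq:three}, $\cB_1(C_0)+\cB_3=0$. So \eqref{eq:B} reduces to
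\[
\<A(X,Y),\Xi_Y(Z,X)\>=0,\qquad\text{where}\quad\Xi_Y(Z,X)=3\sigma_Y(Z,X)+S(Y;Z,X).
\]
Let $Y$ be generic, so that $A(\cdot,Y)$ is onto. Differentiating in $X$ at a vector $X\perp\cJ Y$, we get $\Xi_Y(\cdot,X)=0$. As $\Xi_Y$ is skew-symmetric, the components of $\Xi_Y(\cdot,X)$ lie in $\cJ Y$ for every $X$.

For $Y'\in L$ we have $\Xi_Y(Z,Y')=4S(Z;Y',Y)$, which is skew-symmetric in $Y,Y'$. As a linear form in $Z$, it therefore has components in $\cJ Y\cap\cJ Y'$, which is zero for generic $Y,Y'$. So $\sigma_Y$ and $\Xi_Y$ vanish when one argument lies in $L$. Then the components of $\Xi_Y(\cdot,X)$ lie in $\cJ Y\cap U=0$. Thus $S(Y;\cdot,\cdot)=-3\sigma_Y$.

Finally, consider the identity $\cyc(\n_{Z_1}R)(Z_2,Z_3,Y,Y')=0$ with $Y,Y'\in L$. Neither $R_0$ nor $C_0$ contributes, and we get
\[
\<\cyc S(Z_1;Z_2,Z_3),A(Y,Y')\>+\cyc\bigl(\<\sigma_Y(Z_1,Z_2),A(Z_3,Y')\>-\<\sigma_{Y'}(Z_1,Z_2),A(Z_3,Y)\>\bigr)=0.
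\]
Take $(Y,Y')$ admissible and $Z_3\in L$ with $A(Z_3,Y)=0$. Only the term $\<\sigma_Y(Z_1,Z_2),A(Z_3,Y')\>$ survives, and $A(Z_3,Y')$ is arbitrary. So $\sigma_Y=0$, and $S$ vanishes when one of its arguments lies in $L$. The same identity with arbitrary $Y,Y'\in L$ then gives $\cyc S=0$.
\end{proof}

Taking the cyclic sum of \eqref{eq:nA} we obtain
\begin{equation}\label{eq:closed}
d^{D'}A=0,\qquad\text{where}\quad D'=D+T.
\end{equation}

Let $\cE=\br\xi\oplus TM\oplus\cV\oplus\br\eta$, where $\xi,\eta$ are null, orthogonal to $TM\oplus\cV$, and $\<\xi,\eta\>=1$. Define $A_X^*:\cV\to TM$ by $\<A_X^*v,Y\>=\<v,A(X,Y)\>$. The formulas
\begin{equation}\label{eq:conn}
\begin{aligned}
\hn_X\xi&=X,&\hn_XY&=\n_XY+A(X,Y)-\rho(X,Y)\xi-\<X,Y\>\eta,\\
\hn_X\eta&=\rho X-m(X),\quad&\hn_Xv&=D_Xv-A_X^*v+\<m(X),v\>\xi
\end{aligned}
\end{equation}
define a metric connection on $\cE$. Let $F(X,Y)=[\hn_X,\hn_Y]-\hn_{[X,Y]}$. Note that this sign convention is opposite to the one for $R$.

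\begin{lemma}\label{l:curv}
Under {\rm(H)}, there is a bundle map $\Phi:\cV\to\mathfrak{so}(\cE)$ such that
\begin{equation}\label{eq:Phi}
\Phi_v\xi=v,\qquad\Phi_vZ=-A_Z^*v-T_Zv+\<m(Z),v\>\xi,
\end{equation}
and such that the tensors
\[
F_0(X,Y)=F(X,Y)-2\Phi_{A(X,Y)},\qquad\Psi_X(v)=[\hn_X,\Phi_v]-\Phi_{D'_Xv}
\]
annihilate $\xi$ and vanish for $X\in L$.
\end{lemma}

\begin{proof}
From \eqref{eq:conn}, $F(X,Y)\xi=2A(X,Y)$. The vector $F(X,Y)Z$ is then orthogonal to $\xi$. Using (H), \eqref{eq:nA} and \eqref{eq:C}, we find its other components:
\begin{align*}
\<F(X,Y)Z,Z'\>&=-(R-\rho\wedge g)(X,Y,Z,Z')+\<A(X,Z),A(Y,Z')\>-\<A(X,Z'),A(Y,Z)\>\\
&=-2\<A(X,Y),A(Z,Z')\>-R_0(X,Y,Z,Z'),\\
(F(X,Y)Z)_\cV&=(\n_XA)(Y,Z)-(\n_YA)(X,Z)+\<Y,Z\>m(X)-\<X,Z\>m(Y)\\
&=-2T_ZA(X,Y)+S(X;Y,Z)-S(Y;X,Z),\\
\<F(X,Y)Z,\eta\>&=\<m(X),A(Y,Z)\>-\<m(Y),A(X,Z)\>-C(X,Y;Z)\\
&=2\<m(Z),A(X,Y)\>-C_0(X,Y;Z).
\end{align*}
Let $\Phi^1_v$ be the skew-adjoint operator which satisfies \eqref{eq:Phi} and whose bilinear form vanishes on $\cV\oplus\br\eta$. Put $F_1=F-2\Phi^1_A$. Then $F_1\xi=0$, and $F_1(X,Y)Z=0$ whenever one of $X,Y,Z$ lies in $L$.

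Let $(X,Y,Y')$ be an admissible triple. By \eqref{eq:closed}, $d^{\hn}(\Phi^1_A)$ vanishes on it. So does $d^{\hn}F_1$, since $d^{\hn}F=0$. For a section $Z$ of $L$, the $2$-form $F_1Z$ is zero. Differentiating it we get
\[
0=\cyc_{X,Y,Y'}F_1(X,Y)\hn_{Y'}Z=\cyc_{X,Y,Y'}F_1(X,Y)\bigl(A(Y',Z)-\<Y',Z\>\eta\bigr).
\]
At the given point we can choose $Z\in L$ orthogonal to $\cI X+\cI Y$, with arbitrary $A(Y',Z)$ and $\<Y',Z\>$. So $F_1(X,Y)$ annihilates $\cV\oplus\br\eta$ as well, and hence is zero. By assertion~1 of Lemma~\ref{l:forms}, $F_1=2\Phi^2_A+F_0$ with $F_0(L,\cdot)=0$. Restricting to $L$, we see that the operators $\Phi^2_v$ annihilate $\xi$ and $TM$. Put $\Phi=\Phi^1+\Phi^2$. Then \eqref{eq:Phi} holds and $F_0\xi=0$.

By \eqref{eq:conn} and \eqref{eq:Phi}, $\Psi_X(v)\xi=\hn_Xv-\Phi_vX-D'_Xv=0$. By \eqref{eq:closed},
\[
0=d^{\hn}F(X,Y,Z)=2\,\cyc\,\Psi_X(A(Y,Z))+d^{\hn}F_0(X,Y,Z).
\]
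As $F_0(L,\cdot)=0$, the last term vanishes for $X,Y,Z\in L$. By assertion~2 of Lemma~\ref{l:forms}, $\Psi_X=0$ for $X\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conf}]
We may assume that $M$ is simply connected. By Lemma~\ref{l:structure}, (H) holds with $L=TM$ and $R_0=0$. By Lemma~\ref{l:curv}, $F=2\Phi_A$ and $\Psi=0$. So the curvature operators of $\hn$ span the subbundle $\Phi(\cV)\subset\mathfrak{so}(\cE)$, which has rank $\nu$ and is parallel. By the Ambrose--Singer Theorem \cite{AS}, the holonomy algebra $\g$ at a point $o$ is spanned by the parallel translates of the curvature operators. So $\g=\Phi(\cV_o)$, and the holonomy group $G\subset\mathrm O(\cE_o)$ is connected and $\nu$-dimensional.

Let $P\to M$ be the holonomy bundle, the principal $G$-bundle of the parallel translations $u:\cE_o\to\cE_x$. Define a map from $P$ to the null cone of $\cE_o$ by
\begin{equation}\label{eq:dev}
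f(u)=u^{-1}\xi .
\end{equation}
It satisfies $f(u\gamma)=\gamma^{-1}f(u)$ for $\gamma\in G$. Its differential takes the horizontal lift of $X$ to $u^{-1}\hn_X\xi=u^{-1}X$, and takes the vertical space onto $u^{-1}(\Phi(\cV)\xi)=u^{-1}\cV$. The tangent space of the quadric $\cQ$ of $\cE_o$ at $[f(u)]$ is identified with $u^{-1}(\xi^\perp/\br\xi)=u^{-1}(TM\oplus\cV)$. So $[f]:P\to\cQ$ is a local diffeomorphism. It takes the fibres to the orbits of $G$, and takes the horizontal spaces conformally to the normal spaces of the orbits. This proves the first claim.

Conversely, take a metric in the conformal class of $\cQ/G$. Choose the local metric in the conformal class of $\cQ$ for which the projection is a pseudo-Riemannian submersion. This metric is $G$-invariant and conformally flat. By O'Neill's formula \cite{ON}, the base has $R=\rho\wedge g+R_A$, where $\rho$ is the restriction of the Schouten tensor to the horizontal spaces and $A$ is the integrability tensor. For $B\in\g$, the inner product of $A$ with the vector field generated by $B$ is a nonzero multiple of the restriction of the bilinear form of $B$ to the horizontal space. That space has codimension $\nu+2$ in $\br^{p+1,q+1}$, so the restriction lowers the rank by at most $2\nu+4$. The last claim now follows from Lemma~\ref{l:big}.
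\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:riem}]
By Lemma~\ref{l:structure}, the eigenvalue is $c(x)\|X\|^2$, and $R-\frac c2g\wedge g$ is nondegenerate of rank $\nu$. The function $c$ is smooth, since along a local regular unit vector field it is an eigenvalue of constant multiplicity. So the above applies with $\rho=\frac c2g$.

We have $2Q(X)=\|X\|^2\n c-X(c)X$. By \eqref{eq:Q}, $\n c\in\cI X$ for all $X\ne0$, so $\n c=0$. Then $Q=0$ and $m=0$. By \eqref{eq:conn}, the section $I=\eta-\frac c2\xi$ is parallel, so $G$ fixes $I_o$. The map \eqref{eq:dev} takes values in the intersection of the null cone with the hyperplane $\<\cdot,I_o\>=1$. This intersection is a space form of curvature $-\<I,I\>=c$, on which $G$ acts by isometries. The differential of $f$ is isometric on the horizontal spaces, and the claim follows.
\end{proof}

\begin{remark}
In Theorem~\ref{t:riem}, let $X,Y$ be orthonormal with $R_XY=cY$ and $X$ regular. Then $A(X,Y)=0$, so the forms $\<\Phi_v\cdot,\cdot\>$ vanish on $\Span(\xi,X,Y,I)$. This subspace cuts out a totally geodesic surface of the space form which is orthogonal to the orbits. Hence $X$ and $Y$ are tangent to a totally geodesic surface of curvature $c$ in $M$.
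\end{remark}

\section{Closed manifolds and degenerate tensors. Proof of Theorems~\ref{t:closed} and \ref{t:deg}}
\label{s:rest}

\begin{proof}[Proof of Theorem~\ref{t:closed}]
As $\cR_X\ge0$, the bundle $\cV$ is Euclidean. The proof of Theorem~\ref{t:conf} gives a connected Lie subgroup $G\subset\mathrm O(r+1,1)$, $r=n+\nu$, a connected principal $G$-bundle $P\to M$, and an equivariant local diffeomorphism $P\to S^r$.

By \eqref{eq:Phi} and nondegeneracy, every nonzero element of $\g$ has rank at least $4$. A nonzero nilpotent element of $\mathfrak{so}(r+1,1)$ has rank $2$, so $\g$ contains none. The commutator of $\g$ with its radical consists of nilpotent matrices, and a noncompact semisimple subalgebra contains a nonzero one. So $\g$ is the sum of a compact semisimple algebra and its centre.

If all the central elements are elliptic, then $G$ has compact closure and preserves a round metric on $\Omega=S^r$. Otherwise, $G$ commutes with the nonzero hyperbolic or nilpotent part of a central element, that is, with a group of dilations or of translations. Then $G$ fixes two points or one point of $S^r$, and acts by isometries on the complement, $\Omega=\br\times S^{r-1}$ or $\Omega=\br^r$ respectively. In these two cases $\nu>0$, and the image of $P$ avoids the fixed points because the action on $P$ is free.

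In every case, the metric of $\Omega$ pulls back to a $G$-invariant metric on $P$, which is complete as $P/G$ is compact. So $P\to\Omega$ is a covering, and hence a diffeomorphism. Thus $G$ acts freely and properly on $\Omega$, and $M$ is conformally diffeomorphic to $\Omega/G$.

If $\Omega=\br^r$, then $G$ has no nontrivial compact subgroups, since these have fixed points. Then $G$ and $M$ are contractible, which is impossible.

If $\Omega=S^r$, then $G$ is compact. A compact connected group which acts freely and orthogonally on a sphere is trivial, or is $S^1$ or $S^3$ with the Hopf action. This gives $M_0$ with $\kappa=0$.

Let $\Omega=\br\times S^{r-1}$. Then $G\subset\br\times\mathrm{SO}(r)$ projects onto $\br$. The kernel $K$ acts freely and properly on $S^{r-1}$, so it is compact. It is connected because $G/K\cong\br$. Hence $M=S^{r-1}/K$ is one of the spaces $M_0$. The algebra $\g$ is spanned by the Lie algebra of $K$ and a central element $\partial_t+\kappa$, and $\kappa$ descends to a Killing field of $M_0$. A covector $\alpha$ on $M_0$ lifts to the covector $\alpha-\alpha(\kappa)dt$ on $\Omega$, whose squared length is $\|\alpha\|^2+\alpha(\kappa)^2$. So the quotient metric is $g_\kappa$.
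\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:deg}]
Apply Lemma~\ref{l:reg} to $\pm\cR$, taking $\cV$ negative definite in the nonpositive case. The conditions which it imposes on $(\cR,A,L)$ are semialgebraic. By semialgebraic choice and stratification \cite{BCR}, the set of the tensors in question is a finite union of submanifolds, on each of which $(A,L)$ can be chosen smoothly with constant dimensions. Trivialize $TM$ locally by an orthonormal frame. By Baire's theorem, every point of an open, dense subset of $M$ has a neighbourhood which $\cR$ maps into one of these submanifolds. We work on such a neighbourhood. If $\mu=0$, take $P=M$. Otherwise (H) holds.

Let $R'(X,Y)=[D'_X,D'_Y]-D'_{[X,Y]}$. By \eqref{eq:closed}, $R'\wedge A=0$. By assertion~3 of Lemma~\ref{l:forms},
\[
R'(X,Y)v=2[A(X,Y),v]
\]
for a skew-symmetric bracket on $\cV$. The Bianchi identity for $D'$, together with \eqref{eq:closed} and assertion~2 of Lemma~\ref{l:forms}, shows that this bracket is $D'$-parallel. So the operators $R'(X,Y)$ are derivations of it, which is the Jacobi identity. It follows that this bracket and the formulas
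\begin{equation}\label{eq:algebroid}
[X,Y]_P=[X,Y]+2A(X,Y),\qquad[X,v]_P=D'_Xv
\end{equation}
make $TM\oplus\cV$ a transitive Lie algebroid. Over a contractible base, every transitive Lie algebroid is the algebroid of invariant vector fields of a principal bundle \cite[Chapter~8]{M}. Let $P$ be this bundle. Then $TP$ is the pull-back of $TM\oplus\cV$, and the metrics of the two summands define a metric $g^P$ which satisfies (i).

The pull-back of $\cE$ is $\br\xi\oplus TP\oplus\br\eta$. Define a metric connection on it by $\n^P_Xs=\hn_Xs$ and $\n^P_vs=\Phi_vs$ for sections $s$ of $\cE$. Then $\n^P_W\xi=W$ for all $W\in TP$. By \eqref{eq:algebroid}, its curvature satisfies
\[
F^P(X,Y)=F_0(X,Y),\qquad F^P(X,v)=\Psi_X(v).
\]
By Lemma~\ref{l:curv}, $F^P(L,\cdot)=0$, and the $2$-form $\Theta=F^P\xi$ vanishes when one of its arguments is horizontal. Evaluate the identity $d^{\n^P}\Theta=F^P\wedge\n^P\xi$ on $(Y,Y',v)$ with $Y,Y'\in L$. The right-hand side is zero, and the left-hand side is $-2\Theta(A(Y,Y'),v)$. So $\Theta=0$.

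For vector fields $W,W'$ on $P$, write
\[
\n^P_WW'=\bar\n_WW'-\rho^P(W,W')\xi-\<W,W'\>\eta .
\]
Here $\bar\n$ is a metric connection on $TP$. The equation $\Theta=0$ says that $\bar\n$ is torsion-free and that $\rho^P$ is symmetric. As in the proof of Lemma~\ref{l:curv}, the $TP$-block of $F^P$ equals $-(R^P-\rho^P\wedge g^P)$. So $L$ lies in the nullity of $\cR^P=R^P-\rho^P\wedge g^P$. This proves (ii), with $d(\nu)=d'(\nu)+\nu$.

If $\rho=\frac c2g$ with $c$ constant, then $Q=0$ and $m=0$, so $I=\eta-\frac c2\xi$ is $\hn$-parallel. Restricting the equation $FI=0$ to $L$ we get $\Phi_vI=0$. So $0=\n^P_WI=\rho^PW-\frac c2W$.
\end{proof}

\begin{remark}
The choice argument at the beginning of this proof also applies to Theorem~\ref{t:conf}. Suppose only that at each point the Weyl tensor is the Weyl part of some nondegenerate tensor, with no regularity assumed and with the rank allowed to vary. Then $M^n$ is locally conformally equivalent to quotients $\cQ/G$ on an open, dense subset.
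\end{remark}

\end{document}
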